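\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.4cm,a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title[Quadratic polynomials and free infinite divisibility]
{Quadratic polynomials and free infinite divisibility: a resolvent proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ejsmont, Lehner, Popa and Szpojankowski showed that a self-adjoint quadratic
polynomial preserves free infinite divisibility exactly when its matrix is
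skew-symmetric. We derive both implications from one short resolvent
computation, which gives a closed system of equations for the Voiculescu
transform. For a skew-symmetric matrix the system preserves a half-plane. For
any other matrix, suitably shifted semicircular variables produce a double pole.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=[a_{ij}]\in M_n(\IC)$ be self-adjoint and let $b\in\R^n$. This note
concerns the non-commutative polynomial
\begin{equation}\label{eq:P}
  P(x_1,\dots,x_n)=\sum_{i,j=1}^n a_{ij}x_ix_j+\sum_{j=1}^n b_jx_j .
\end{equation}
We say that $P$ \emph{preserves free infinite divisibility} if
$P(X_1,\dots,X_n)$ is freely infinitely divisible (FID) for every free family
$X_1,\dots,X_n$ of self-adjoint FID variables.

Arizmendi, Hasebe and Sakuma \cite{AHS} found that the commutator has this
property. Ejsmont and Lehner \cite{EL} proved that for $b=0$ it holds if and
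only if $A$ is skew-symmetric. Popa and Szpojankowski \cite{PS} treated
$x+\mathrm{i}[x,s]$ with $s$ semicircular. The characterization for arbitrary
$b$ is the main theorem of Ejsmont, Lehner, Popa and Szpojankowski \cite{ELPS}.
For sufficiency they expand the cumulants over pairs of partitions, cancel terms
by an involution defined separately on five classes, and match the surviving
terms with words in operators on a Fock space. For necessity they appeal to
\cite{EL} and to a theorem of Eisenbaum \cite{Eis}.

The proof given here needs none of these ingredients. The recursion defining
free cumulants can be read as a formula in which one variable is perturbed by a
rank one projection. For a quadratic polynomial the perturbed resolvent is
explicit on the state vector, and this yields equations for the Voiculescu
transform. Both implications are then read off from the criterion of Bercovici
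and Voiculescu \cite{BV}. From \cite{ELPS} we retain two elementary reductions:
approximation by compound free Poisson variables, and the use of shifts to
adjust the linear term. Solving a self-consistent equation by iterating a
self-map of a half-plane is a standard device; see \cite{HRS,BMS}.

Section~2 recalls the facts we use. Section~3 contains two lemmas on the rank
one perturbation, and Section~4 derives the equations and solves them for
semicircular variables. Section~5 treats compound free Poisson variables. The
characterization, Theorem~\ref{thm:main}, follows in Section~6.

\section{Preliminaries}

\subsection{Free cumulants and the Voiculescu transform}
Our variables are self-adjoint elements of a unital $*$-algebra with a state
$\tau$. The facts in this subsection can be found in \cite{NS}. The free
cumulants satisfy the recursion
\begin{equation}\label{eq:rec}
  \tau(Z_1\cdots Z_m)=\sum_{k=1}^m\ \sum_{1=i_1<\dots<i_k\le m}
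  \kappa_k(Z_{i_1},\dots,Z_{i_k})\prod_{l=1}^k\tau(Z_{i_l+1}\cdots Z_{i_{l+1}-1}),
\end{equation}
where $i_{k+1}=m+1$. We write $\kappa_m(X)=\kappa_m(X,\dots,X)$. For a free
family the mixed cumulants vanish, and $\tau$ is a trace on the algebra
generated by the family.

A \emph{standard semicircular} variable has $\kappa_m=\delta_{m2}$. A
\emph{compound free Poisson} variable has $\kappa_m=\int t^m\,d\sigma(t)$, where
$\sigma$ may be any finite positive measure on $\R$ with compact support. Free
families of such variables can be realized by bounded operators with a vector
state.

If $X$ is bounded, then $w=1/\tau((z-X)^{-1})=z+O(1)$ is a conformal change of
variable near $\infty$, and there
\begin{equation}\label{eq:phi}
  z-w=\phi_X(w):=\sum_{m\ge1}\kappa_m(X)\,w^{1-m}.
\end{equation}
This convergent series is the \emph{Voiculescu transform} of $X$.

\subsection{Free infinite divisibility}
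Let $\IC^+$ be the open upper half-plane and $\IL=\{w:\im w\le0\}$ the closed
lower half-plane. We use two standard criteria.
\begin{enumerate}
\item[(C1)] $X$ is FID if and only if all matrices
  $[\kappa_{k+l}(X)]_{k,l=1}^m$ are positive semidefinite
  \cite[Lecture~13]{NS}.
\item[(C2)] A bounded $X$ is FID if and only if $\phi_X$ extends from
  $\{w\in\IC^+:|w|\text{ large}\}$ to a holomorphic map $\IC^+\to\IL$
  \cite[Theorem~5.10]{BV}.
\end{enumerate}
In particular, adding a real constant does not affect whether a variable is FID.

\subsection{Shifts}
Put $B=\frac12(A+A^\tp)$. This matrix is real and symmetric, and $A$ is
skew-symmetric exactly when $B=0$. For $s\in\R^n$ we have $P(s)\in\R$ and
\begin{equation}\label{eq:shift}
  P(x+s)=P(x)+2\sum_j(Bs)_jx_j+P(s).
\end{equation}

\section{A rank one perturbation}

In Sections 3--5, $\mathbf X=(X_1,\dots,X_n)$ is a free family of bounded
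self-adjoint operators on a Hilbert space, and
$\tau(Z)=\langle Z\Omega,\Omega\rangle$ for a unit vector $\Omega$. We use this
notation for all bounded operators $Z$. Let $p$ be the orthogonal projection
onto $\IC\Omega$, so that $\tau(ZpZ')=\tau(Z)\tau(Z')$. For $t\in\IC$ put
\[
  \mathbf X^{j,t}=(X_1,\dots,X_{j-1},\,X_j+tp,\,X_{j+1},\dots,X_n).
\]
We encode the cumulants of $X_j$ in the linear functional
\[
  L_j\Bigl[\sum_{m\ge1}\alpha_mt^m\Bigr]=\sum_{m\ge1}\alpha_m\kappa_m(X_j).
\]
By \eqref{eq:phi} the cumulants grow at most exponentially. So we can fix $r$
such that each $L_j$ is defined on the holomorphic functions on $|t|<r$ that
vanish at $0$, and is continuous under uniform convergence. For a standard
semicircular variable, $L_j$ extracts the coefficient of $t^2$. For a compound
free Poisson variable it is integration against the associated measure
$\sigma_j$, whose support we take to lie in $|t|<r$.

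The first lemma is a restatement of \eqref{eq:rec}, in a form modelled on the
Mecke formula for Poisson processes \cite{Mec}.

\begin{lemm}\label{lem:mecke}
For every non-commutative polynomial $f$,
\[
  \tau\bigl(X_jf(\mathbf X)\bigr)=L_j\bigl[\,t\,\tau(f(\mathbf X^{j,t}))\bigr].
\]
\end{lemm}

\begin{proof}
Let $f$ be a monomial. By \eqref{eq:rec} and freeness,
\[
  \tau\bigl(X_jf(\mathbf X)\bigr)=\sum_{k\ge0}\kappa_{k+1}(X_j)
  \sum_{f=f_0x_jf_1\cdots x_jf_k}\tau(f_0(\mathbf X))\cdots\tau(f_k(\mathbf X)).
\]
The inner sum runs over the ways of replacing $k$ occurrences of $X_j$ by $p$.
It is therefore the coefficient of $t^k$ in $\tau(f(\mathbf X^{j,t}))$.
\end{proof}

Let $T=P(\mathbf X)$. For large $|z|$ set
\[
  G=(z-T)^{-1},\qquad w=1/\tau(G),\qquad S=G-wGpG .
\]
Thus $S$ is the usual Schur complement, and $pS=0$. Define a vector $c$ and a
matrix $H$ by
\begin{equation}\label{eq:cH}
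  c_i=\tau(X_iG)=\tau(GX_i),\qquad
  H_{ij}=\tau(X_iSX_j)=\tau(X_jX_iG)-wc_ic_j .
\end{equation}
Here we used that $\tau$ is a trace on the $C^*$-algebra generated by
$\mathbf X$. Finally, put
\begin{equation}\label{eq:u}
  h_j=(A+AHA)_{jj},\qquad u_j(t)=\bigl(b_j+2w(Bc)_j\bigr)t+h_jt^2 .
\end{equation}
As $z\to\infty$, the quantities $G,S,c,H$ are $O(1/z)$. Hence
$h_j=a_{jj}+O(1/z)$, and $u_j(t)$ stays uniformly bounded for $|t|<r$.

\begin{lemm}\label{lem:res}
Let $Y_j=\sum_ka_{kj}X_k$. For large $|z|$ and all $|t|<r$,
\[
  \bigl(z-P(\mathbf X^{j,t})\bigr)^{-1}\Omega=\frac{v}{w-u_j(t)},
  \qquad\text{where } v=wG\Omega+tSY_j\Omega .
\]
\end{lemm}

\begin{proof}
We have $P(\mathbf X^{j,t})-T=tY_jp+tpY_j^*+(tb_j+t^2a_{jj})p$ and $pv=\Omega$.
Therefore
\begin{align*}
  (z-T)v&=tY_j\Omega+\bigl(w-tw\,\tau(GY_j)\bigr)\Omega,\\
  \bigl(P(\mathbf X^{j,t})-T\bigr)v
  &=tY_j\Omega+\bigl(tw\,\tau(Y_j^*G)+t^2\tau(Y_j^*SY_j)+tb_j+t^2a_{jj}\bigr)\Omega .
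\end{align*}
Now $\tau(GY_j)+\tau(Y_j^*G)=2(Bc)_j$ and $\tau(Y_j^*SY_j)=(AHA)_{jj}$.
Subtracting the two lines gives $(z-P(\mathbf X^{j,t}))v=(w-u_j(t))\Omega$.
\end{proof}

\section{The Voiculescu transform of a quadratic polynomial}

\subsection{General case}

\begin{prop}\label{prop:system}
For large $|z|$ put $d_j=L_j\bigl[t^2/(w-u_j(t))\bigr]$ and
$D=\diag(d_1,\dots,d_n)$. Then
\begin{gather}
  c_j=L_j\Bigl[\frac{t}{w-u_j(t)}\Bigr],\qquad
  h_j=\bigl(A(I-DA)^{-1}\bigr)_{jj},\label{eq:system}\\
  \phi_T(w)=w\sum_j(b_jc_j+h_jd_j)+w^2c^\tp Bc.\label{eq:phiT}
\end{gather}
\end{prop}

\begin{proof}
The Neumann series converge uniformly for $|t|<r$, so Lemma~\ref{lem:mecke}
applies to $f=(z-P)^{-1}$ and to $f=x_i(z-P)^{-1}$. The vector $v$ of
Lemma~\ref{lem:res} satisfies
\[
  \langle v,\Omega\rangle=1,\qquad
  \langle(X_i+\delta_{ij}tp)v,\Omega\rangle=wc_i+t(I+HA)_{ij}.
\]
The first choice of $f$ thus gives the formula for $c_j$, and the second gives
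\[
  \tau(X_jX_iG)=wc_ic_j+(I+HA)_{ij}\,d_j .
\]
By \eqref{eq:cH} this says $H=(I+HA)D$. With $K=A+AHA$ we get $AH=KD$, and so
$K=A+KDA$. Since $D=O(1/z)$, it follows that $K=A(I-DA)^{-1}$, which is the
formula for $h_j$. Finally, by \eqref{eq:cH},
\[
  \frac{z-w}{w}=\tau(TG)=b^\tp c+\Tr(AH)+w\,c^\tp Bc ,
\]
and $\Tr(AH)=\Tr(KD)=\sum_jh_jd_j$.
\end{proof}

\subsection{Case of semicircular variables}

\begin{cor}\label{cor:semi}
If the $X_j$ are standard semicircular and $Bb\ne0$, then $T$ is not FID.
\end{cor}

\begin{proof}
Taking coefficients of $t^2$ gives $d_j=1/w$ and $w^2c=b+2wBc$, that is,
$wc=(w-2B)^{-1}b$. Hence
\begin{equation}\label{eq:semi}
  \phi_T(w)=w\Tr\bigl(A(w-A)^{-1}\bigr)+b^\tp(w-2B)^{-1}b+b^\tp B(w-2B)^{-2}b .
\end{equation}
Since $Bb\ne0$, the vector $b$ has a nonzero projection $b_\lambda$ onto an
eigenspace of $B$ with eigenvalue $\lambda\ne0$. Near the real point $2\lambda$
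the rational function \eqref{eq:semi} is asymptotic to
$\lambda\|b_\lambda\|^2(w-2\lambda)^{-2}$. Its imaginary part therefore takes
both signs on $\IC^+$, and (C2) applies.
\end{proof}

Formula \eqref{eq:semi} is known: it is equivalent to the self-consistent
equation which Fronk, Kr\"uger and Nemish \cite[Proposition~2.3]{FKN} obtained
by linearization. For $n=1$ the corollary is Eisenbaum's result \cite{Eis}.

\section{Analytic continuation}

\begin{prop}\label{prop:poisson}
Let $A$ be skew-symmetric and let each $X_j$ be compound free Poisson with
$\int t^2\,d\sigma_j>0$. Then $T$ is FID.
\end{prop}

\begin{proof}
Now $B=0$, so $a_{jj}=0$ and $u_j(t)=b_jt+h_jt^2$. Regard $w\in\IC$ and
$h\in\IC^n$ as independent variables, and put
\[
  d_j=\int\frac{t^2\,d\sigma_j(t)}{w-u_j(t)},\qquad
  \Psi_j(w,h)=\bigl(A(I-DA)^{-1}\bigr)_{jj},
\]
\[
  \Phi(w,h)=\sum_j\int\frac{w\,u_j(t)}{w-u_j(t)}\,d\sigma_j(t).
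\]
The maps $\Psi=(\Psi_1,\dots,\Psi_n)$ and $\Phi$ are holomorphic on the open set
where the denominators do not vanish on the supports and $I-DA$ is invertible.
Write $h(w)$ for the vector defined in \eqref{eq:u}. For large $|w|$,
Proposition~\ref{prop:system} reads
\begin{equation}\label{eq:fix}
  h(w)=\Psi(w,h(w)),\qquad \phi_T(w)=\Phi(w,h(w)).
\end{equation}

\smallskip\noindent
\textbf{Claim 1:} On $\IC^+\times\IL^n$ both maps are defined, with
$\Psi\in\IL^n$ and $\Phi\in\IL$.

For real $t$ we have $\im u_j(t)\le0$, so $w-u_j(t)\in\IC^+$ and $\im d_j<0$.
The matrix $M=D^{-1}-A$ thus has positive definite imaginary part
$(M-M^*)/(2\mathrm{i})$. It is therefore invertible, and $M^{-1}$ has negative
definite imaginary part. Hence $I-DA=DM$ is invertible, and the diagonal entries
of
\[
  A(I-DA)^{-1}=A+AM^{-1}A
\]
lie in $\IL$. The assertion about $\Phi$ follows from
\[
  \im\frac{wu}{w-u}=\frac{|w|^2\im u-|u|^2\im w}{|w-u|^2}.
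\]

\smallskip\noindent
\textbf{Claim 2:} For large $|w|$ the iterates $h^{(0)}=0$,
$h^{(k+1)}(w)=\Psi(w,h^{(k)}(w))$ converge to $h(w)$.

On the polydisc $\|h\|_\infty\le1$, the matrix $D$ and its first derivatives in
$h$ are uniformly $O(1/w)$. The same holds for $\Psi$, because $a_{jj}=0$. So
for large $|w|$ the map $\Psi(w,\cdot)$ is a strict contraction of this polydisc
into itself. Since $h(w)=O(1/w)$, it is the fixed point by \eqref{eq:fix}.

\smallskip
By Claim 1, the functions $\Phi(w,h^{(k)}(w))$ are holomorphic maps
$\IC^+\to\IL$, so they form a normal family by Montel's theorem. By Claim 2 and
\eqref{eq:fix}, they converge to $\phi_T(w)$ for large $|w|$. A subsequential
limit is therefore a holomorphic extension $\IC^+\to\IL$ of $\phi_T$, and $T$ is
FID by (C2).
\end{proof}

\section{The characterization}

We return to variables in an arbitrary $*$-probability space.

\begin{theo}[Ejsmont, Lehner, Popa, Szpojankowski \cite{ELPS}]\label{thm:main}
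Let $A\in M_n(\IC)$ be self-adjoint, let $b\in\R^n$, and let $P$ be given by
\eqref{eq:P}. Then $P$ preserves free infinite divisibility if and only if $A$
is skew-symmetric.
\end{theo}

\begin{proof}
Suppose that $B=0$, and let $X_1,\dots,X_n$ be free and FID. By (C1) and
Hamburger's theorem there are finite positive measures $\rho_j$ on $\R$ with
$\kappa_{m+2}(X_j)=\int t^m\,d\rho_j$ for $m\ge0$. The measures
\[
  \rho_j^\varepsilon=\rho_j|_{\{\varepsilon\le|t|\le1/\varepsilon\}}
  +\bigl(\rho_j(\{0\})+\varepsilon\bigr)\delta_\varepsilon
\]
are nonzero, have compact support in $\R\setminus\{0\}$, and converge to
$\rho_j$ in moments as $\varepsilon\downarrow0$. Take a free family of compound
free Poisson variables with $d\sigma_j=t^{-2}d\rho_j^\varepsilon$, and add real
constants to obtain variables $X_j^\varepsilon$ with means $\tau(X_j)$. Then
$\kappa_m(X_j^\varepsilon)\to\kappa_m(X_j)$ for all $m\ge1$. By
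Proposition~\ref{prop:poisson} and \eqref{eq:shift}, $P(\mathbf X^\varepsilon)$
is FID. Each of its cumulants is a fixed polynomial in the
$\kappa_m(X_j^\varepsilon)$, so the positivity in (C1) passes to $P(\mathbf X)$.

Suppose that $B\ne0$. Since $B$ is real and symmetric, $B^2\ne0$, and we can
choose $s\in\R^n$ with $B(b+2Bs)\ne0$. Let $X_1,\dots,X_n$ be free standard
semicircular variables. The variables $X_j+s_j$ are free and FID. But
$P(\mathbf X+s)$ is not FID, by \eqref{eq:shift} and Corollary~\ref{cor:semi}
with $b+2Bs$ in place of $b$.
\end{proof}

\begin{Rem}
The role of the involution in \cite{ELPS} is played here by the identity
$\tau(GY_j)+\tau(Y_j^*G)=0$, which holds because $Y_j^*=-Y_j$ when $A$ is
skew-symmetric. It makes the linear coefficient of $u_j$ real, as Claim~1
requires. The involution also yields a cumulant formula for tracial families
that are not free. Theorem~\ref{thm:main} does not need that formula, and we do
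not reprove it.
\end{Rem}

\end{document}
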